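\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\bf POLYNOMIAL DIVISION AND THE\\ $q$-BAKER--FORRESTER CONSTANT TERM IDENTITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
A short proof is given of the two-component extension of the $q$-Morris identity conjectured by Baker and Forrester and first proved by K\'arolyi, Nagy, Petrov and Volkov. Lagrange interpolation turns the constant term into a finite sum, and one polynomial division then gives its dependence on the parameters $a$ and $b$. The weights in the sum are never computed, and no restriction on the parameters has to be removed afterwards. The method also gives a short proof of the multi-component identity, recently established by Zhou.
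\end{quote}

\hd{1. INTRODUCTION}
The ground state of the multi-component Calogero-Sutherland model led Forrester \cite{F} to conjecture extensions of the Morris constant term identity, and these were $q$-generalized by Baker and Forrester \cite{BF}. To describe their weight function, fix $0<q<1$ and write $(u)_m:=\prod_{e=0}^{m-1}(1-uq^e)$. Divide $x_1,\dots,x_n$ into {\it blocks} of consecutive variables, numbered from left to right. Let $\epsilon_{ij}$ be $1$ if $x_i$ and $x_j$ are in the same block, and $0$ otherwise. The weight function is
\begin{equation}
W:=\prod_{1\le i<j\le n}\Big(\frac{x_i}{x_j}\Big)_{\lambda+\epsilon_{ij}}\Big(q\frac{x_j}{x_i}\Big)_{\lambda+\epsilon_{ij}},\tag{1.1}
\end{equation}
and the quantity to be evaluated is the constant term
\begin{equation}
D(a,b):=\CT\, W\prod_{i=1}^n (x_i)_a\,(q/x_i)_b .\tag{1.2}
\end{equation}
In ref.~\cite{BF} there are $p$ blocks of sizes $N_1,\dots,N_p$, whose variables are called $z$, followed by $N_0$ blocks of size one, whose variables are called $w$.

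Conjecture 2.1 of ref.~\cite{BF} evaluates (1.2) for $p=1$. It was proved there for $a=\lambda$, using a theorem of Bressoud and Goulden \cite{BG}, and for $N_1=2$, by extending Zeilberger's proof \cite{Ze} of the $q$-Morris identity. The whole conjecture was proved by K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV}. They adjoin a variable $x_0$, interpolate in all $n+1$ variables, and choose the nodes so that one term survives, which they then evaluate. The nodes for $x_0$ can coincide. Their argument is therefore made for large $\lambda$ and completed by a rationality theorem in $q^\lambda$. For general $p$, Conjecture 2.2 of ref.~\cite{BF} gives a recurrence. It was proved for $a=b=0$ by Baratta \cite{Ba}, and in full by Zhou \cite{Zh}, who uses iterated Laurent series, splitting formulas and a rationality argument. A Macdonald polynomial extension of the case $p=1$ is given in ref.~\cite{HJZ}.

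Our proof is closest to that of ref.~\cite{KNPV}. From it and its precursor \cite{KN} we take interpolation at powers of $q$, the spacing of the nodes which contribute, and the idea of deleting nodes. The new step is to bound each contributing node on both sides, and to use these bounds to replace interpolation in $x_0$ by an exact division of polynomials. Repeated roots do no harm in a division, so all $a,b,\lambda$ are treated at once. Moreover the interpolation weights do not depend on $a$, so they cancel and need not be evaluated. The $q$-Morris identity is obtained along the way and is not assumed.

The identities are stated in Section 2, and three lemmas are given in Section 3. The case $p=1$ is proved in Section 4. In Section 5, which is not needed for that case, the argument is extended to general $p$. The Gram-Schmidt questions of ref.~\cite{BF} are not considered here.

\hd{2. THE CONSTANT TERM IDENTITIES}
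Except in Section 4.4, $a,b,\lambda$ are non-negative integers. We put
$$\tau:=q^{\lambda+1},\qquad [N]_\tau:=1+\tau+\dots+\tau^{N-1},\qquad [N]_\tau!:=[1]_\tau\cdots[N]_\tau .$$

\hd{2.1 The case $p=1$}
Here $n=N_0+N_1$. For $0\le k<n$ let
\begin{equation}
r_k:=\max(0,k-N_0),\qquad s_k:=k\lambda+r_k.\tag{2.1}
\end{equation}

\st{Theorem 2.1} For $p=1$ and all $N_0,N_1\ge0$ we have
\begin{equation}
D(a,b)=[N_1]_\tau!\,\prod_{k=0}^{n-1}\frac{(q)_{s_k+a+b}\,(q)_{s_k+\lambda}}{(q)_{s_k+a}\,(q)_{s_k+b}\,(q)_\lambda}.\tag{2.2}
\end{equation}

Since $\Gamma_q(x+1)=(q)_x/(1-q)^x$, this is Conjecture 2.1 of ref.~\cite{BF}. The terms $k<N_0$ and $k\ge N_0$ give the two products in eq.~(2.15) there. (The subscripts $a,b$ are misprinted in eq.~(2.14) of that paper. Its Section 3.2 has them as in (1.2).)

\hd{2.2 General $p$}
Let there be $m$ blocks, of sizes $\nu_1,\dots,\nu_m\ge1$ in any order. Order the pairs of integers $(l,\alpha)$, $1\le\alpha\le m$, lexicographically, and call such a pair a {\it cell} if $0\le l<\nu_\alpha$. List the $n$ cells as
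$$(r_0,\alpha_0)<(r_1,\alpha_1)<\dots<(r_{n-1},\alpha_{n-1}),$$
and put $s_k:=k\lambda+r_k$. For $p=1$ this agrees with (2.1).

\st{Theorem 2.2} For arbitrary blocks, (2.2) holds with $[N_1]_\tau!$ replaced by $\prod_{\alpha=1}^m[\nu_\alpha]_\tau!$.

\medskip
Suppose $N_p\ge N_j-1$ for $1\le j<p$. Increasing $N_p$ by one then appends the term $N_p$ to the sequence $(r_k)$. Thus $D(a,b)$ is multiplied by $[N_p+1]_\tau$ and by one more factor of the product in (2.2), with $s_n=n\lambda+N_p$. This is Conjecture 2.2 of ref.~\cite{BF}.

\hd{3. REDUCTION TO A FINITE SUM}
In this section the blocks are arbitrary and $b$ is fixed. For a polynomial $h$ define
$$L(h):=\CT\,W\,(x_1\cdots x_n)^{-b}\,h .$$
Let $n_i$ be the size of the block containing $x_i$, and let
$$d_i:=b+(n-1)\lambda+n_i-1.$$
For $c\in\mathbb Z^n$ write $q^c:=(q^{c_1},\dots,q^{c_n})$. The first lemma is an instance of the interpolation formula of Laso\'n \cite{La} and of Karasev and Petrov \cite{KP}.

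\st{Lemma 3.1} Let $C_i$ be a set of $d_i+1$ integers $(1\le i\le n)$. There are numbers $\omega_c$, with $\omega_c=0$ whenever $W(q^c)=0$, such that
$$L(h)=\sum_{c\in C_1\times\dots\times C_n}\omega_c\,h(q^c)$$
for every polynomial $h$ of total degree at most $nb$.

\st{Proof} Put $\phi_i(y):=\prod_{e\in C_i}(y-q^e)$. By Lagrange's formula, $\sum_{e\in C_i}q^{ej}/\phi_i'(q^e)$ is $0$ for $0\le j<d_i$ and $1$ for $j=d_i$. Any monomial of total degree at most $\sum d_i$, other than $x^d:=\prod x_i^{d_i}$, has some $x_i$ to a power less than $d_i$. Hence, if $G$ is a polynomial of total degree at most $\sum d_i$, the coefficient of $x^d$ in $G$ is
$$\sum_c \frac{G(q^c)}{\prod_i\phi_i'(q^{c_i})}.$$
Apply this to $G=hW\prod x_i^{d_i-b}$, which is such a polynomial. \eop

Given $c$, arrange the variables by increasing $c_i$, with ties broken by increasing $i$, and give them {\it ranks} $0,\dots,n-1$ in this order. Let the variable of rank $k$ have exponent $c_{(k)}$ and lie in block $\beta_k$. Its {\it level} is defined as
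$$\ell_k:=c_{(k)}-k\lambda .$$

\st{Lemma 3.2} If $W(q^c)\ne0$, then $\ell_0\le\dots\le\ell_{n-1}$, and $\ell_k=\ell_{k+1}$ implies $\beta_k<\beta_{k+1}$. In particular, the variables of any one block have distinct levels.

\st{Proof} The factor of (1.1) belonging to $i<j$ is non-zero at $q^c$ only if
$$c_j-c_i\ge\lambda+\epsilon_{ij}\qquad\text{or}\qquad c_i-c_j\ge\lambda+\epsilon_{ij}+1 .$$
So $c_{(k+1)}-c_{(k)}\ge\lambda$. Equality requires that the variable of rank $k+1$ have the larger index and lie in a different block. \eop

\st{Lemma 3.3} Let $a_1,\dots,a_n$ be non-negative integers with sum $|a|$, and let $Q(y)$ be any monic polynomial of degree $|a|$ with numerical coefficients. Divide
$$P(y):=\prod_{i=1}^n\prod_{e=1}^{a_i+b}(y-q^ex_i)$$
by $Q(y)$, discard the remainder, and let $h(x_1,\dots,x_n)$ be the value of the quotient at $y=1$. Then $h$ has total degree at most $nb$, and
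\begin{equation}
\CT\,W\prod_{i=1}^n(x_i)_{a_i}(q/x_i)_b=\gamma\,L(h),\qquad \gamma:=(-1)^{nb}q^{-nb(b+1)/2}.\tag{3.1}
\end{equation}

\st{Proof} Replacing each $x_i$ by $q^{b+1}x_i$ changes neither $W$ nor the constant term. Since
$$(q^{b+1}x)_a\,(q^{-b}/x)_b=(-x)^{-b}q^{-b(b+1)/2}(qx)_{a+b},$$
the l.h.s.\ of (3.1) equals $\gamma L(P(1))$. Write $P(y)=\sum_j p_j\,y^{|a|+nb-j}$, where $p_j$ is homogeneous of degree $j$ in the $x_i$. The quotient of $y^{|a|+nb-j}$ by $Q$ is $0$ for $j>nb$ and $1$ for $j=nb$. Thus $h$ is $p_{nb}$ plus terms of lower degree. As $W$ is homogeneous of degree zero, $L$ vanishes on homogeneous polynomials of degree other than $nb$. Therefore $L(h)=L(p_{nb})=L(P(1))$. \eop

\hd{4. EVALUATION IN THE CASE $p=1$}
Theorem 2.1 is trivial for $n=0$, so in Sections 4.1 and 4.2 we suppose $n\ge1$.

\hd{4.1 The points which contribute}
For a $z$ variable take $C_i:=\{-b,-b+1,\dots,s_{n-1}\}$. For a $w$ variable take the same set with the $r_{n-1}$ distinct numbers $s_k$, $N_0<k<n$, deleted. In both cases $|C_i|=d_i+1$.

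\st{Proposition 4.1} If $c\in C_1\times\dots\times C_n$ and $W(q^c)\neq0$, then
$$\ell_0+r_k\le\ell_k\le r_k\qquad(0\le k<n).$$

\st{Proof} At least $k+1-N_0$ of the variables of ranks $0,\dots,k$ are $z$ variables. Their levels are distinct and lie between $\ell_0$ and $\ell_k$, which gives the lower bound.

The upper bound holds for $k=n-1$ because $c_{(n-1)}\le s_{n-1}$. If it holds for $k+1$ but fails for $k$, then
$$r_k+1\le\ell_k\le\ell_{k+1}\le r_{k+1}\le r_k+1,$$
with equality throughout. Since $\ell_k=\ell_{k+1}$, the variable of rank $k+1$ is not in the first block, and so is a $w$ variable. Its exponent is $s_{k+1}$, and $k+1>N_0$ because $r_{k+1}>r_k$. But this number was deleted. \eop

As $\ell_0=c_{(0)}\ge-b$, it follows that at each such point
\begin{equation}
s_k-b\le c_{(k)}\le s_k\ \text{ for all }k,\qquad c_{(k)}=s_k\ \text{ for all $k$ if }c_{(0)}\ge0.\tag{4.1}
\end{equation}

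\hd{4.2 The dependence on $a$ and $b$}
The bounds (4.1) allow $Q$ to be chosen so that the division in Lemma 3.3 is exact at every contributing point.

\st{Proposition 4.2} We have
\begin{equation}
D(a,b)=D(0,0)\prod_{k=0}^{n-1}\frac{(q^{s_k+a+1})_b}{(q^{s_k+1})_b}.\tag{4.2}
\end{equation}

\st{Proof} In Lemma 3.3 take all $a_i=a$ and
$$Q(y):=\prod_{k=0}^{n-1}\prod_{e\in J_k}(y-q^e),\qquad J_k:=\{s_k+1,\dots,s_k+a\}.$$
At a point $x=q^c$ with $\omega_c\ne0$ we have
$$P(y)=\prod_{k=0}^{n-1}\prod_{e\in I_k}(y-q^e),\qquad I_k:=\{c_{(k)}+1,\dots,c_{(k)}+a+b\}.$$
By (4.1), $J_k\subseteq I_k$ for each $k$. Hence
\begin{equation}
h(q^c)=\prod_{k=0}^{n-1}\ \prod_{e\in I_k\setminus J_k}(1-q^e).\tag{4.3}
\end{equation}
If $-b\le c_{(0)}<0$, then $0\in I_0\setminus J_0$ and (4.3) vanishes. Otherwise $c_{(k)}=s_k$ for all $k$, and (4.3) equals $\prod_k(q^{s_k+a+1})_b$. Lemmas 3.1 and 3.3 now give
$$D(a,b)=\Big(\gamma\sum_{c:\,c_{(0)}\ge0}\omega_c\Big)\prod_{k=0}^{n-1}(q^{s_k+a+1})_b .$$
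The first factor does not depend on $a$. It is determined by setting $a=0$, since $D(0,b)=\CT\,W=D(0,0)$ by homogeneity. \eop

\hd{4.3 The normalization}
Write $Z(N_1,N_0;\lambda):=D(0,0)$. In view of (4.2), it remains to show that
\begin{equation}
Z(N_1,N_0;\lambda)=[N_1]_\tau!\,\prod_{k=0}^{n-1}\frac{(q^{s_k+1})_\lambda}{(q)_\lambda}.\tag{4.4}
\end{equation}
We use a device familiar from proofs of the Morris identity. Append one more $w$ variable. By homogeneity it may be set equal to $1$, so that
$$Z(N_1,N_0+1;\lambda)=D(\lambda,\lambda)=Z(N_1,N_0;\lambda)\prod_{k=0}^{n-1}\frac{(q^{s_k+\lambda+1})_\lambda}{(q^{s_k+1})_\lambda}.$$
The r.h.s.\ of (4.4) obeys the same recurrence, because increasing $N_0$ by one changes $(s_0,\dots,s_{n-1})$ into $(0,s_0+\lambda,\dots,s_{n-1}+\lambda)$. So for each $N_1$ it is enough to check (4.4) at $N_0=0$.

For $N_1=N_0=0$ both sides are $1$. Thus (4.4) holds for $N_1=0$ and all $N_0,\lambda$. Using this case with $\lambda+1$ in place of $\lambda$, we get
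$$Z(N_1,0;\lambda)=Z(0,N_1;\lambda+1)=\prod_{k=0}^{N_1-1}\frac{(q\tau^k)_{\lambda+1}}{(q)_{\lambda+1}}=\prod_{k=0}^{N_1-1}[k+1]_\tau\frac{(q\tau^k)_\lambda}{(q)_\lambda},$$
which is (4.4) at $N_0=0$. This completes the proof of Theorem 2.1. \eop

\hd{4.4 Complex parameters}
For $a,b,\lambda$ with positive real part, read $(u)_a$ as $(u)_\infty/(q^au)_\infty$, and $\CT$ as the average over the torus $|x_i|=1$. The extension of (2.2) to this setting is standard (cf.\ ref.~\cite{St}). Put $A=q^a$, $B=q^b$, $t=q^\lambda$. The l.h.s.\ is holomorphic in the polydisc $|A|,|B|,|t|<1$. So is the r.h.s., since $[N_1]_{qt}!$ is a polynomial and the $k$th factor is
$$\frac{(\sigma A)_\infty(\sigma B)_\infty(qt)_\infty}{(\sigma AB)_\infty(\sigma t)_\infty(q)_\infty},\qquad \sigma:=q^{r_k+1}t^k .$$
The two sides agree when $A,B,t\in\{q,q^2,\dots\}$, and this set accumulates at $0$. By the identity theorem, applied to one variable at a time, they agree throughout the polydisc. The same argument applies to Theorem 2.2.

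\hd{5. EVALUATION FOR GENERAL $p$}
We now use the notation of Section 2.2, and follow the steps of Sections 4.1--4.3.

\hd{5.1 The points which contribute}
For $\nu_\alpha\le l\le r_{n-1}$ the pair $(l,\alpha)$ is not a cell. Let $(r_k,\alpha_k)$ be the last cell preceding it, and put $u(l,\alpha):=k\lambda+l$. These numbers lie in $[0,s_{n-1}]$ and increase strictly with $l$. For $x_i$ in block $\alpha$ take
$$C_i:=\{-b,\dots,s_{n-1}\}\setminus\{u(l,\alpha):\nu_\alpha\le l\le r_{n-1}\}.$$
Again $|C_i|=d_i+1$.

\st{Proposition 5.1} If $c\in C_1\times\dots\times C_n$ and $W(q^c)\ne0$, then in the lexicographic order
$$(\ell_0+r_k,\alpha_k)\le(\ell_k,\beta_k)\le(r_k,\alpha_k)\qquad(0\le k<n).$$

\st{Proof} By Lemma 3.2 the pairs $(\ell_k,\beta_k)$ increase strictly with $k$. Attach to the variable of rank $j$ the cell $(l,\beta_j)$, where $l$ is the number of variables of smaller rank in its block. Levels within a block are distinct, so $l\le\ell_j-\ell_0$. The ranks $0,\dots,k$ thus give $k+1$ distinct cells, none greater than $(\ell_k-\ell_0,\beta_k)$. This is the lower bound.

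Suppose the upper bound fails, and take the largest $k$ with $(\ell_k,\beta_k)>(r_k,\alpha_k)$. Either $k=n-1$, or
$$(\ell_k,\beta_k)<(\ell_{k+1},\beta_{k+1})\le(r_{k+1},\alpha_{k+1}).$$
In both cases $(\ell_k,\beta_k)$ is not a cell, and the last cell preceding it is $(r_k,\alpha_k)$. Also $0\le\ell_k\le\ell_{n-1}\le r_{n-1}$. Hence $c_{(k)}=u(\ell_k,\beta_k)$, and this number was deleted. \eop

\hd{5.2 The dependence on $a$ and $b$}
For the normalization we must let $a$ vary slightly from block to block, as in Aomoto's extension of the Morris identity (see ref.~\cite{KNPV} for $p=1$).

\st{Proposition 5.2} Let $a(1)\le\dots\le a(m)\le a(1)+1$ be non-negative integers, and put $a_i:=a(\alpha)$ for $x_i$ in block $\alpha$. Then
$$\CT\,W\prod_{i=1}^n(x_i)_{a_i}(q/x_i)_b=(\CT\,W)\prod_{k=0}^{n-1}\frac{(q^{s_k+a(\alpha_k)+1})_b}{(q^{s_k+1})_b}.$$

\st{Proof} Repeat the proof of Proposition 4.2 with
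$$J_k:=\{s_k+1,\dots,s_k+a(\alpha_k)\},\qquad I_k:=\{c_{(k)}+1,\dots,c_{(k)}+a(\beta_k)+b\}.$$
Block $\alpha$ has $\nu_\alpha$ cells, so $Q$ has the required degree. By Proposition 5.1, (4.1) still holds. If $c_{(k)}>s_k-b$, then $J_k\subseteq I_k$ because the values $a(\alpha)$ differ by at most one. If $c_{(k)}=s_k-b$, then $\ell_k\le\ell_0+r_k$. The lower bound in Proposition 5.1 then forces $\beta_k\ge\alpha_k$, and again $J_k\subseteq I_k$.

Thus (4.3) holds, and it vanishes if $c_{(0)}<0$. If $c_{(0)}\ge0$, then $(\ell_k,\beta_k)=(r_k,\alpha_k)$ for all $k$, and (4.3) equals $\prod_k(q^{s_k+a(\alpha_k)+1})_b$. Comparison with the case in which all $a(\alpha)=0$ gives the result. \eop

\hd{5.3 The normalization}
By Proposition 5.2 with all $a(\alpha)=a$, Theorem 2.2 reduces to
\begin{equation}
\CT\,W=\prod_{\alpha=1}^m[\nu_\alpha]_\tau!\ \prod_{k=0}^{n-1}\frac{(q^{s_k+1})_\lambda}{(q)_\lambda}.\tag{5.1}
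\end{equation}
We prove this by induction on the number of variables. With one variable both sides are $1$.

The r.h.s.\ of (5.1) does not depend on the order of the blocks. The l.h.s.\ is unchanged when the first block is moved to the end, since this amounts to multiplying the variables of that block by $q$. So let $W^+$ be a weight in $n+1$ variables whose last block, block $m$, has the largest size $N+1$. Call the variables of this block $v_1,\dots,v_{N+1}$, and let $W$ be the weight obtained by omitting $v_{N+1}$. Let $W'$ be $W^+$ with the factors $1-\tau v_{N+1}/v_i$ $(1\le i\le N)$ removed.

We first show that
\begin{equation}
\CT\,W^+=[N+1]_\tau\,\CT\,W'.\tag{5.2}
\end{equation}
This is the symmetrization argument of Kadell \cite{Ka} and Stembridge \cite{St}. Put $E_N:=\prod_{1\le i<j\le N}(v_i-\tau v_j)/(v_i-v_j)$. Then
$$W^+=S\,E_N\prod_{i=1}^N\frac{v_i-\tau v_{N+1}}{v_i-v_{N+1}}=S\,E_{N+1},\qquad W'=S\,E_N\prod_{i=1}^N\frac{v_i}{v_i-v_{N+1}},$$
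where $S$ is a Laurent polynomial symmetric in $v_1,\dots,v_{N+1}$. Summing the residues of $y^{-1}\prod_{i=1}^{N+1}(v_i-\theta y)/(v_i-y)$ gives
\begin{equation}
\sum_{j=1}^{N+1}\prod_{i\ne j}\frac{v_i-\theta v_j}{v_i-v_j}=1+\theta+\dots+\theta^N .\tag{5.3}
\end{equation}
By induction from (5.3), the sum of $E_N$ over the permutations of its variables is $[N]_\tau!$ (this is \cite[III (1.4)]{Ma}). Using (5.3) with $\theta=\tau$ and $\theta=0$, the sums of $W^+$ and $W'$ over the permutations of $v_1,\dots,v_{N+1}$ are $[N+1]_\tau!\,S$ and $[N]_\tau!\,S$ respectively. Constant terms are invariant under permutations, so (5.2) follows.

Now set $v_{N+1}=1$ in $W'$. Its constant term becomes that of Proposition 5.2, with $b=\lambda$, $a(\alpha)=\lambda$ for $\alpha<m$, and $a(m)=\lambda+1$. (If $N=0$, block $m$ is absent from $W$.) The cells of $W^+$ are those of $W$ followed by $(r_n,\alpha_n)=(N,m)$. For each $l=0,\dots,N$, the last cell of $W^+$ with first coordinate $l$ is $(l,m)$. So for $k<n$ the difference $r_{k+1}-r_k$ is $1$ if $\alpha_k=m$ and $0$ otherwise. That is, $s_k+a(\alpha_k)=s_{k+1}$. The product in Proposition 5.2 therefore telescopes, and (5.2) becomes
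$$\CT\,W^+=[N+1]_\tau\,\frac{(q^{s_n+1})_\lambda}{(q)_\lambda}\,\CT\,W .$$
This establishes (5.1), and with it Theorem 2.2. \eop

\begin{thebibliography}{99}\small
\bibitem{F} P.J.~Forrester, Normalization of the wavefunction for the Calogero-Sutherland model with internal degrees of freedom, {\it Int.\ J.\ Mod.\ Phys.\ B} {\bf 9} (1995), 1243--1261.
\bibitem{BF} T.H.~Baker and P.J.~Forrester, Generalized weight functions and the Macdonald polynomials, arXiv preprint (March 1996), whose numbering is used here. See also Generalizations of the $q$-Morris constant term identity, {\it J.\ Combin.\ Theory Ser.\ A} {\bf 81} (1998), 69--87.
\bibitem{BG} D.M.~Bressoud and I.P.~Goulden, Constant term identities extending the $q$-Dyson theorem, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 291} (1985), 203--228.
\bibitem{Ze} D.~Zeilberger, A Stembridge-Stanton style elementary proof of the Habsieger-Kadell $q$-Morris identity, {\it Discrete Math.} {\bf 79} (1990), 313--322.
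\bibitem{KNPV} G.~K\'arolyi, Z.L.~Nagy, F.V.~Petrov and V.~Volkov, A new approach to constant term identities and Selberg-type integrals, {\it Adv.\ Math.} {\bf 277} (2015), 252--282; arXiv:1312.6369.
\bibitem{Ba} W.~Baratta, Some properties of Macdonald polynomials with prescribed symmetry, arXiv:1001.3134.
\bibitem{Zh} Y.~Zhou, A proof of the multi-component $q$-Baker--Forrester conjecture, arXiv:2503.18268.
\bibitem{HJZ} R.Z.~Huang, W.~Jiang and Y.~Zhou, An AFLT-type generalization of the $q$-Baker--Forrester ex-conjecture, arXiv:2609.05836.
\bibitem{KN} G.~K\'arolyi and Z.L.~Nagy, A simple proof of the Zeilberger-Bressoud $q$-Dyson theorem, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 142} (2014), 3007--3011.
\bibitem{La} M.~Laso\'n, A generalization of Combinatorial Nullstellensatz, {\it Electron.\ J.\ Combin.} {\bf 17} (2010), N32.
\bibitem{KP} R.N.~Karasev and F.V.~Petrov, Partitions of nonzero elements of a finite field into pairs, {\it Israel J.\ Math.} {\bf 192} (2012), 143--156.
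\bibitem{St} J.R.~Stembridge, A short proof of Macdonald's conjecture for the root systems of type $A$, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 102} (1988), 777--786.
\bibitem{Ka} K.W.J.~Kadell, A proof of Askey's conjectured $q$-analogue of Selberg's integral and a conjecture of Morris, {\it SIAM J.\ Math.\ Anal.} {\bf 19} (1988), 969--986.
\bibitem{Ma} I.G.~Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\end{thebibliography}

\end{document}
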